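\documentclass[prd,twocolumn,aps,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Light-shining-through-walls via magnetically stored minicharged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real pairs of minicharged particles created by a laser in a magnetic field are usually regarded as lost for a light-shining-through-walls experiment. We show that an axisymmetric magnet can capture one partner on a permanently confined orbit, and that this particle regenerates light behind the wall by Cherenkov emission. We derive an analytic lower bound on the photon-to-photon transition probability. It arises at the same perturbative order as tunneling via virtual pairs, but grows with the storage time and is nearly independent of the mass up to several meV. Assuming a 5\,T magnet, 150\,kW of circulating laser power, five minutes of storage and a low-noise infrared counter, the projected reach is a fractional charge of $6\times10^{-10}$ for fermion masses up to 3\,meV. This is fifty times below the polarimetric limit. Above about 0.2\,meV it is also below the projection for superconducting cavities.
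\end{abstract}


\maketitle

\section{Introduction}

Light-shining-through-walls (LSW) experiments compare a very large number of photons in front of a barrier with very few behind it. This makes them sensitive to light particles with feeble electromagnetic couplings \cite{Redondo}. Among the simplest candidates are minicharged particles of mass $m$ and charge $\epsilon e$ with $\epsilon\ll1$ \cite{Holdom}; see \cite{Review} for a recent survey.

A laser beam crossing a magnetic field creates such particles in pairs, and the resulting dichroism is a standard search channel \cite{GJR1,Ahlers06}. The two partners are unlikely to meet again. It has therefore been concluded that real pairs give no LSW signal \cite{Ahlers06,Jaeckel07,Ahlers07}, and attention has turned to virtual pairs, or `tunneling of the 3rd kind' \cite{GiesJaeckel}. D\"obrich, Gies, Neitz and Karbstein \cite{DGNK1,DGNK2} found that a strong field $B$, almost parallel to the beam, raises the probability of this process to
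\begin{equation}
P^{(\rm virt)}_{\gamma\to\gamma}\simeq\frac{\alpha^2\epsilon^4}{36\pi^2}\left(\frac{\epsilon eB}{m^2}\right)^2 .
\label{eq:virt}
\end{equation}
Their projected reach is $\epsilon\simeq4\times10^{-8}$ at $m=0.1$\,meV and $2\times10^{-7}$ at $1$\,meV.

The laboratory situation has changed since. PVLAS polarimetry now excludes charges above a few times $10^{-8}$ for $m\lesssim10$\,meV \cite{PVLAS16,PVLAS20}. Building on \cite{GJR2}, Berlin and Hook \cite{BerlinHook} proposed to detect Schwinger pairs with superconducting radio-frequency (SRF) cavities, and projected $\epsilon\sim10^{-13}$ for the smallest masses. The Dark SRF pathfinder run is estimated to be sensitive to a few times $10^{-9}$ for $m\ll1$\,meV \cite{DarkSRF}. Schwinger production is exponentially suppressed with growing mass, however, and this advantage is gone at about 2\,meV. Electron-laser collisions have been proposed as a source extending to much heavier particles \cite{Jiang}. Stellar cooling gives far stronger limits, $\epsilon\lesssim10^{-14}$ \cite{Davidson,Fung}, but probes a different environment and momentum scale \cite{Masso}. Like \cite{DGNK2}, we are concerned with searches that both produce and detect the particles in the laboratory.

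In this paper we show that real pairs do give an LSW signal, and that it can be far larger than \Eqref{eq:virt}. The partners need not meet again, because a single fast charge radiates in a dielectric. The magnet that creates the particle can also store it, so that its path $S$ through the dielectric is not limited by the size $a$ of the apparatus. For small masses and laser frequency $\omega$ we obtain
\begin{equation}
P_{\gamma\to\gamma}\gtrsim1.3\times10^{-3}\,C_>\,\alpha^2\epsilon^4\,(\epsilon eBa^2)^{4/3}\,\frac{\epsilon eBS}{\omega}\,,
\label{eq:intro}
\end{equation}
where $C_>$ is a known function of the refractive index. This holds until the regeneration step saturates at a probability of order one.

The three ingredients are known separately: magnetic pair production \cite{Ritus,GJR1}, confinement by canonical angular momentum \cite{Stormer,Schmidt}, and Cherenkov emission with recoil \cite{Ginzburg}. Accumulating weakly coupled particles before detecting them is the idea behind chameleon afterglow searches \cite{Cham1,Cham2}, and behind electrostatic accumulators for an ambient minicharged population \cite{Cavendish}. What is new here, to our knowledge, is the combination into an LSW process, the proof that a finite range of laser-produced particles is captured, and the resulting probability and reach.

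Section~\ref{sec:setting} specifies the geometry. Section~\ref{sec:prob} treats production, storage and regeneration in turn and combines them. Section~\ref{sec:exp} gives the reach of an experiment and identifies the inputs that are assumed rather than derived. We conclude in Sect.~\ref{sec:concl}.

\section{Setting}\label{sec:setting}

We consider the model of \cite{DGNK2}: a Dirac fermion whose only interaction is its charge $\epsilon e$. Scalars are treated in App.~\ref{app:scalar}. We use natural units with $\alpha=e^2/4\pi$, Cartesian coordinates $(x,y,z)$ and the associated cylindrical coordinates $(r,\varphi,z)$.

The external field is a magnetic bottle, $\vec B(\vec x)=B\,\boldsymbol\beta(\vec x)$, with
\begin{align}
\beta_z&=\frac{\partial_r\psi}{r}=1+\frac{z^2-r^2/2}{a^2}\,,\nonumber\\
\beta_r&=-\frac{\partial_z\psi}{r}=-\frac{rz}{a^2}\,,\qquad\beta_\varphi=0\,,
\label{eq:field}
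\end{align}
and flux function
\begin{equation}
\psi=\frac{r^2}{2}\left(1+\frac{z^2-r^2/4}{a^2}\right).
\label{eq:psi}
\end{equation}
This field is free of divergence and curl. It is needed only inside the cylinder
\begin{equation}
\mathcal D=\{r\le0.6\,a,\ |z|\le0.7\,a\}\,.
\end{equation}

A laser beam polarized along $\vec e_z$ runs parallel to $\vec e_x$ at $y=h=0.3\,a$, $z=0$. It is enclosed in an evacuated, opaque tube of inner radius $0.004\,a$ and outer radius $w=0.005\,a$. This tube is the wall. The rest of $\mathcal D$ is dark and is filled with a transparent, nonmagnetic medium of refractive index $n>1$, the radiator.

We write
\begin{equation}
b=\epsilon eB\,,\qquad\rho=\frac pb\,,\qquad\vartheta_0=(b\rho^2)^{-1/3}\,,
\end{equation}
so that $\rho$ is the gyroradius in the central field at momentum $p$. We will count only particles created at $|x|\le L/2$, with $L=0.2\,a$, and with energy $E\simeq p$ between
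\begin{equation}
E_1=0.25\,ba\quad\text{and}\quad E_2=0.35\,ba<\omega\,.
\label{eq:window}
\end{equation}

We work in the quasiclassical regime $\vartheta_0\ll1$, $m\ll E$. Pairs and photons then form over distances much shorter than $a$, and in between the particle follows a classical orbit. The size of the corrections is estimated in App.~\ref{app:valid}.

Let $P_{\gamma\to\gamma}$ be the probability, per passage of a laser photon, that a photon of frequency above $E_1/2$ is emitted outside the tube. It factorizes into a production rate $W$ per unit length and a regeneration probability $P_{\rm reg}$,
\begin{equation}
P_{\gamma\to\gamma}\ge\int_{-L/2}^{L/2}\!\dd x\int_{E_1}^{E_2}\!\dd E\;\frac{\dd W}{\dd E}\,P_{\rm reg}(E)\,.
\label{eq:factor}
\end{equation}
This is an inequality because the particles we omit can only add photons.

\section{Stored particles and transition probability}\label{sec:prob}

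\subsection{Pair production inside the tube}

Consider a photon moving across a field of local strength $b_\ell/(\epsilon e)$ and polarized along it. Let $u=E/\omega$ be the energy fraction of the positive particle, and $\bar u=1-u$. The spin-summed rate per unit length is \cite{Ritus,BKS,Seipt}
\begin{equation}
\frac{\dd W}{\dd u}=\frac{\alpha\epsilon^2m^2}{\omega}\left[\int_\zeta^\infty\!\!\dd\zeta'\Ai(\zeta')+\frac{1-u\bar u}{u\bar u}\,\frac{|\Ai'(\zeta)|}{\zeta}\right],
\label{eq:rate}
\end{equation}
where $\Ai$ is the Airy function and
\begin{equation}
\zeta=\frac{m^2}{(\omega b_\ell u\bar u)^{2/3}}\,.
\label{eq:zeta}
\end{equation}
As a check, let $m\to0$ and use $|\Ai'(0)|=0.2588$. The integral over $u$ then gives $W=0.456\,\alpha\epsilon^2b_\ell^{2/3}\omega^{-1/3}$, in agreement with Eqs.~(17)--(19) of \cite{Ahlers06}.

We bound \Eqref{eq:rate} from below in three steps. First, we drop the integral, which is positive. Second, the function $(1-u\bar u)\bar u^{-1/3}$ has its minimum on $(0,1)$ where $5u^2-8u+2=0$, that is at $u=0.310$, and this minimum exceeds $0.88$. Third, $r^2\le0.103\,a^2$ on the production segment, so $b_\ell\ge0.94\,b$. Since $|\Ai'|$ decreases on the positive axis, the remaining expression increases with $b_\ell$. Hence
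\begin{equation}
\frac{\dd W}{\dd E}\ge0.88\,\alpha\epsilon^2\,\frac{(0.94\,b)^{2/3}}{\omega E^{1/3}}\,|\Ai'(0)|\,F\,.
\label{eq:ratebound}
\end{equation}
The mass enters only through
\begin{align}
F&=\frac{\Ai'(m^2/m_*^2)}{\Ai'(0)}\,,\nonumber\\
m_*^3&=0.94\,b\min_{i=1,2}E_i\left(1-\frac{E_i}{\omega}\right).
\label{eq:F}
\end{align}
Here we used that $\omega u\bar u$ is concave in $E$, so that it is smallest at an end of the window. One has $F\simeq1$ for $m\ll m_*$ and $F=0.61$ at $m=m_*$. Beyond $m_*$, $F$ falls exponentially.

The particles emerge along the beam. At an angle $\vartheta\gg\vartheta_0$ their distribution is suppressed at least as $\exp[-\frac23(\vartheta/\vartheta_0)^3]$, up to powers \cite{Ritus,BKS}. In our applications $\vartheta_0\le0.021$, so the fraction with $\vartheta>0.06$ is negligible.

\subsection{Storage in the magnetic bottle}\label{sec:storage}

A static field cannot permanently capture a beam that arrives from outside. Here the charge is born inside the field, and can start on an orbit that never leaves. We now prove that this is the case for every positive particle that is created inside the tube with $|x|\le L/2$, $E_1\le p\le E_2$ and $\vartheta\le0.06$. In the proof we set $a=1$, so that $0.25\le\rho\le0.35$.

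Let $s$ be the path length and $\vec t$ the unit tangent of the orbit. The momentum $p$ is constant, and
\begin{equation}
\frac{\dd\vec t}{\dd s}=\frac{\vec t\times\boldsymbol\beta}{\rho}\,.
\label{eq:eom}
\end{equation}
The azimuthal component gives
\begin{equation}
\rho\,\frac{\dd(rt_\varphi)}{\dd s}=r(t_z\beta_r-t_r\beta_z)=-\frac{\dd\psi}{\dd s}\,.
\label{eq:torque}
\end{equation}
Thus St{\o}rmer's integral \cite{Stormer}
\begin{equation}
K=-\rho rt_\varphi-\psi
\label{eq:K}
\end{equation}
is conserved. Because $|t_\varphi|\le1$, every point of the orbit obeys
\begin{equation}
\rho r-\psi(r,z)\ge K\,.
\label{eq:allowed}
\end{equation}

We first bound the left side on the boundary of $\mathcal D$. On the mantle $r=0.6$ we have $\psi\ge0.1638$. On the end caps $|z|=0.7$ we have $\psi\ge0.7\,r^2$, and $\rho r-0.7\,r^2\le\rho^2/2.8$. On the entire boundary, therefore,
\begin{equation}
\rho r-\psi\le K_c\equiv\max\left\{\frac{\rho^2}{2.8},\ 0.6\,\rho-0.1638\right\}.
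\label{eq:Kc}
\end{equation}
A particle with $K>K_c$ can never reach the boundary.

Next we evaluate $K=\rho(yt_x-xt_y)-\psi$ at the point of creation, where $|x|\le0.1$, $|y-0.3|\le0.004$ and $|z|\le0.004$. The condition $\vartheta\le0.06$ implies $t_x\ge1-0.0018$ and $|t_y|\le0.06$, so
\begin{equation}
yt_x-xt_y\ge y-0.00655\,.
\end{equation}
The function $\psi$ increases with $r$, and is largest at $|x|=0.1$. There $r^2=y^2+0.01\ge0.09761$, and \Eqref{eq:psi} gives
\begin{equation}
\psi\le\tfrac12y^2+0.00381\,.
\end{equation}
Using $\rho y-\frac12y^2=\frac12\rho^2-\frac12(\rho-y)^2$ and $|\rho-y|\le0.054$, we find
\begin{equation}
K\ge\tfrac12\rho^2-0.00655\,\rho-0.00527\,.
\end{equation}
Subtracting the two entries of \Eqref{eq:Kc} leaves
\begin{align}
\tfrac17\rho^2-0.00655\,\rho-0.00527&\ge0.0020\,,\nonumber\\
\tfrac12\rho^2-0.60655\,\rho+0.15853&\ge0.0074\,.
\end{align}
The first expression increases on $[0.25,0.35]$ and the second decreases, so it suffices to check them at $\rho=0.25$ and $\rho=0.35$, respectively. Restoring $a$,
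\begin{equation}
K\ge K_c+0.002\,a^2\,.
\label{eq:margin}
\end{equation}
The particle therefore stays in $\mathcal D$ for all times. No adiabatic approximation has been made.

The argument also gives a worst-case statement for imperfect magnets. An arbitrary static field error of magnitude at most $\delta\cdot B$ adds a torque to \Eqref{eq:torque}, with $|\dd K/\dd s|\le0.6\,a\,\delta$. Define the storage length $S$ as the path over which $K>K_c$ continues to hold. Then
\begin{equation}
S\ge\frac{a}{300\,\delta}\,.
\label{eq:worst}
\end{equation}

Finally, we need to know that the particle does not linger in the tube. For $K\ge K_c$, and with $\psi\ge0.455\,r^2$ in $\mathcal D$,
\begin{equation}
-t_\varphi=\frac{K+\psi}{\rho r}\ge\frac{2\sqrt{0.455\,K}}{\rho}\ge\sqrt{0.65}\,.
\label{eq:tphi}
\end{equation}
The orbit thus winds steadily around the axis. Appendix~\ref{app:tube} deduces from \Eqref{eq:tphi} that at least two thirds of the path lie in the radiator.

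Reflection of $x$, combined with a reversal of the charge, maps orbits to orbits. Photons moving along $-\vec e_x$ therefore inject negative particles with the same probability, and both directions in an optical cavity contribute.

\subsection{Regeneration in the radiator}

The stored particle is ultrarelativistic and emits Cherenkov light. The emitted frequency $\omega'$ is comparable to $E$, so recoil matters. We recall the calculation \cite{Ginzburg} for a medium without dispersion.

For a photon of momentum $k=n\omega'$, energy and momentum conservation fix the emission angle,
\begin{equation}
\cos\theta=\frac{E+\frac12(n^2-1)\omega'}{np}\,.
\end{equation}
Averaging over the initial spin and summing over final spins and transverse polarizations gives
\begin{equation}
\overline{|\mathcal M|^2}=4(\epsilon e)^2\left[p^2\sin^2\theta+\tfrac12(n^2-1)\omega'^2\right].
\end{equation}
The rate per unit time is
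\begin{equation}
\dd\Gamma=\frac{\dd^3k}{(2\pi)^3\,2n^2\omega'}\,\frac{\overline{|\mathcal M|^2}}{4EE'}\,2\pi\,\delta(E-E'-\omega')\,.
\end{equation}
The integral of the delta function over $\cos\theta$ is $E'/(pk)$. Dividing by the velocity $p/E$, we obtain the number of photons per unit length,
\begin{equation}
\frac{\dd N}{\dd s\,\dd\omega'}=\alpha\epsilon^2\left[\sin^2\theta+\frac{(n^2-1)\omega'^2}{2p^2}\right].
\label{eq:cher}
\end{equation}
For $m^2\ll(n^2-1)E^2$ and $\xi=\omega'/E$, the bracket becomes
\begin{equation}
\left(1-\frac1{n^2}\right)\left[1-\xi+\frac{n^2+1}{4}\,\xi^2\right],\quad\xi\le\frac{2}{n+1}\,.
\end{equation}
Photons with $\xi>\xi_0$ are thus emitted at the rate $\alpha\epsilon^2E\,C(\xi_0)$ per unit length, where
\begin{equation}
C(\xi_0)=\left(1-\frac1{n^2}\right)\left[\xi-\frac{\xi^2}{2}+\frac{n^2+1}{12}\,\xi^3\right]_{\xi_0}^{\frac{2}{n+1}}.
\label{eq:C}
\end{equation}
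We take $n<3$ and set $C_0=C(0)$ and $C_>=C(1/2)$.

An emission changes $p$ and $K$ and may eject the particle. We therefore count only the first photon. With a path of at least $2S/3$ in the radiator,
\begin{equation}
P_{\rm reg}\ge\frac{C_>}{C_0}\left(1-e^{-X}\right),\quad X=\tfrac23\,\alpha\epsilon^2C_0ES\,.
\label{eq:reg}
\end{equation}

\subsection{Transition probability for short and long storage}

Inserting Eqs.~\eqref{eq:ratebound} and \eqref{eq:reg} into \Eqref{eq:factor}, and using $0.88\times0.94^{2/3}\times0.2588\times0.2=0.0437$, we arrive at our main result,
\begin{equation}
P_{\gamma\to\gamma}\ge0.0437\,\alpha\epsilon^2F\,\frac{C_>}{C_0}\,\frac{ab^{2/3}}{\omega}\int_{E_1}^{E_2}\!\dd E\,\frac{1-e^{-X}}{E^{1/3}}\,.
\label{eq:main}
\end{equation}

For $X\ll1$ we expand the exponential. With $0.35^{5/3}-0.25^{5/3}=0.0746$, the right side becomes
\begin{equation}
P^{(\rm short)}_{\gamma\to\gamma}=1.30\times10^{-3}\,C_>F\,\alpha^2\epsilon^4\,(ba^2)^{4/3}\,\frac{bS}{\omega}\,,
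\label{eq:short}
\end{equation}
up to a relative correction of at most $X/2$. This is \Eqref{eq:intro}.

For $X\gg1$, with $0.35^{2/3}-0.25^{2/3}=0.0998$, it saturates at
\begin{equation}
P^{(\rm long)}_{\gamma\to\gamma}=6.5\times10^{-3}\,\frac{C_>}{C_0}\,F\,\alpha\epsilon^2\,(ba^2)^{1/3}\,\frac{ba}{\omega}\,.
\label{eq:long}
\end{equation}
In this limit every stored particle radiates, and the passage through the wall costs only one power of $\alpha\epsilon^2$.

Equations~\eqref{eq:short} and \eqref{eq:virt} share the factor $\alpha^2\epsilon^4$, since both processes have two vertices with dynamical photons. They differ in the source of the enhancement. The virtual process needs $m^2\ll b$. The present one is enhanced by the macroscopic lengths $a$ and $S$, and persists up to $m_*\sim(b^2\rho)^{1/3}$, which is well above $\sqrt b$.

\section{A laboratory experiment for LSW with stored minicharged particles}\label{sec:exp}

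\subsection{Reach of the competing scenarios}

We compare with three results. The first is the PVLAS limit \cite{PVLAS16,PVLAS20}, for which we adopt the favorable value $3\times10^{-8}$.

The second is tunneling via virtual pairs. We take \Eqref{eq:virt} at face value, in its most favorable limit of vanishing angle. Reference~\cite{DGNK2} assumes $B=5$\,T, a photon ratio of $10^{25}$ and a regeneration cavity with gain $10^5$. Setting $P^{(\rm virt)}_{\gamma\to\gamma}=10^{-30}$ accordingly gives
\begin{equation}
\epsilon_{\rm virt}=2.1\times10^{-7}\,(m/{\rm meV})^{2/3}\,.
\label{eq:epsvirt}
\end{equation}

The third is the SRF projection. By Eq.~(17) of \cite{BerlinHook}, the signal amplitude is proportional to $\epsilon^3\exp[-\pi m^2/(\epsilon e\mathcal E)]$, with $\mathcal E$ the cavity field. By their Eq.~(21), the small-mass reach is of order $10^{-13}$ for $\mathcal E=50$\,MV/m, a quality factor of $10^{12}$, a volume of $1\,{\rm m}^3$, 10\,mK and one year. We therefore represent the projection by the solution of
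\begin{equation}
3\ln\frac{\epsilon_{\rm SRF}}{10^{-13}}=\frac{\pi m^2}{\epsilon_{\rm SRF}\,e\mathcal E}\,,\qquad e\mathcal E=9.9\,{\rm eV}^2.
\label{eq:epssrf}
\end{equation}

\subsection{Choice of experimental parameters}

Our reference magnet has $B=5$\,T, that is $eB=296\,{\rm eV}^2$, and $a=1$\,m. Inside $\mathcal D$ the field lies between 4.1 and 7.5\,T. The bore of 1.2\,m is considerably larger than that of the solenoid in \cite{DGNK2}. With $\epsilon_9=\epsilon/10^{-9}$, the window \eqref{eq:window} is $E_1=0.375\,\epsilon_9$\,eV and $E_2=0.525\,\epsilon_9$\,eV.

For the laser we take $\omega=1.165$\,eV and a circulating power of 150\,kW, the design value of ALPS~II \cite{ALPS}. Counting both directions, $\dot N_{\rm in}=1.6\times10^{24}\,{\rm s}^{-1}$.

As the radiator we take liquid helium. It is transparent in the infrared and cold enough to remove thermal photons at the signal frequency. With $n^2=1.057$ \cite{Helium}, \Eqref{eq:C} gives
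\begin{equation}
C_0=0.0358\,,\qquad C_>=0.0144\,.
\end{equation}

Two further inputs are assumptions about hardware.

The first is the storage time $\tau=S/c$. It is unlimited in the axisymmetric field, but finite in a real magnet. For $\delta=10^{-5}$, \Eqref{eq:worst} guarantees only $330$\,m. That bound lets the error torque act with full strength and fixed sign at every point. A static error normally exerts a torque that oscillates along the orbit, so we expect much longer storage, but we have not proved it. Instead we take guidance from proton rings, which likewise have no radiation damping to speak of. The CERN ISR, 942\,m in circumference, routinely held its beams for 40--60 hours \cite{Bryant}, or at least $4.6\times10^{10}$ turns. In our trap that number of turns corresponds to our reference value,
\begin{equation}
\tau=300\,{\rm s}\,.
\end{equation}
Orbits depend only on the ratio of momentum to charge. The magnet can thus be tested with protons of about 450\,MeV/$c$, with the tube and the helium removed.

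The second is the smallest detectable emission rate, for which we assume
\begin{equation}
\dot N_{\rm min}=10^{-2}\,{\rm s}^{-1}.
\end{equation}
With an efficiency of 1\% and a known background of $10^{-2}\,{\rm s}^{-1}$, this gives $10^3$ counts over $10^5$ in $10^7$\,s, a $3\sigma$ excess. If $\mathcal D$ is lined with a diffuse reflector of area $7.5\,{\rm m}^2$ that absorbs 0.5\%, this efficiency requires a sensor of about $4\,{\rm cm}^2$. Superconducting nanowires have counted single photons out to $29\,\mu$m \cite{Taylor}, and have reached far lower dark rates in the near infrared \cite{Chiles}, but on much smaller areas. The sensor is thus a development task, and we have not modeled backgrounds from cosmic rays or luminescence. A true signal would outlast the laser by a time $\tau$ and would vanish with the magnetic field.

\subsection{Projected sensitivity to minicharged fermions}

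For the reference magnet, Eqs.~\eqref{eq:short} and \eqref{eq:long} read
\begin{align}
P^{(\rm short)}_{\gamma\to\gamma}&=5.8\times10^{-28}\,F\,\epsilon_9^{19/3}\,(\tau/{\rm s})\,,\\
P^{(\rm long)}_{\gamma\to\gamma}&=4.9\times10^{-21}\,F\,\epsilon_9^{10/3}\,.
\end{align}
They cross at $\tau\simeq8\times10^6\,\epsilon_9^{-3}$\,s, so the first applies in all cases below. At $\epsilon=10^{-9}$ and $\tau=300$\,s it gives $1.7\times10^{-25}$. At the same charge and field, \Eqref{eq:virt} gives $5\times10^{-32}$ for the smallest mass accessible in \cite{DGNK2}, $7\times10^{-7}$\,eV, and $10^{-40}$ for $m=0.1$\,meV.

The rate of regenerated photons is at least
\begin{align}
\dot N_{\rm out}={}&9.3\times10^{-4}\,{\rm s}^{-1}\;F\,\epsilon_9^{19/3}\nonumber\\
&\times\left(\frac{B}{5\,{\rm T}}\right)^{7/3}\left(\frac{a}{1\,{\rm m}}\right)^{8/3}\frac{\tau}{1\,{\rm s}}\,.
\label{eq:nout}
\end{align}
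Equating it to $\dot N_{\rm min}$ yields, for the reference magnet,
\begin{equation}
\epsilon_{\rm min}=5.9\times10^{-10}\left(\frac1F\,\frac{300\,{\rm s}}{\tau}\,\frac{\dot N_{\rm min}}{10^{-2}\,{\rm s}^{-1}}\right)^{3/19},
\label{eq:reach}
\end{equation}
provided that $E_2<\omega$, or $\epsilon_9<2.2$.

\begin{table}[b]
\caption{Projected reach for $m\ll m_*$ from \Eqref{eq:nout}. At $m=m_*$ it is weaker by about 10\%. The last column is the required photon threshold. The third row is the reference setup. In the first row the field is lowered to keep $E_2<\omega$.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$B$/T & $a$/m & $\tau$/s & $\epsilon_{\rm min}$ & $m_*$/meV & $\frac12E_1$/eV\\
\hline
1.5 & 1 & $10^{-3}$ & $6.8\times10^{-9}$ & 3.7 & 0.38\\
5 & 1 & 1 & $1.5\times10^{-9}$ & 4.7 & 0.27\\
5 & 1 & 300 & $5.9\times10^{-10}$ & 3.1 & 0.11\\
5 & 1 & $10^5$ & $2.4\times10^{-10}$ & 1.8 & 0.044\\
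10 & 2 & $10^5$ & $1.4\times10^{-10}$ & 2.3 & 0.10
\end{tabular}
\end{ruledtabular}
\end{table}

The small exponent makes the reach insensitive to both hardware assumptions; see Table~\ref{tab:reach}. One millisecond of storage already improves on PVLAS by a factor of four. The guaranteed 330\,m would give $4\times10^{-8}$, at a field lowered to keep $b$ as in the first row. Raising the background by seven orders of magnitude, to $10^5\,{\rm s}^{-1}$, gives $\dot N_{\rm min}\simeq30\,{\rm s}^{-1}$ and moves the reference reach only to $2.1\times10^{-9}$.

The condition $E_2<\omega$ leaves no gap at larger charges. For $m\le3$\,meV, the reference run covers at least $0.63\le\epsilon_9\le1.9$. Lowering $B$ by a factor of three maps this interval to charges three times larger, with the same orbits and photon frequencies and a larger signal. Four runs thus cover all charges up to $5\times10^{-8}$.

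\begin{table}[t]
\caption{Fractional charges in units of $10^{-9}$. The first row is a measured limit. The others are projections from Eqs.~\eqref{eq:epsvirt}, \eqref{eq:epssrf} and \eqref{eq:reach}.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m$/meV & 0.001 & 0.1 & 0.3 & 1 & 3\\
\hline
PVLAS \cite{PVLAS16,PVLAS20} & 30 & 30 & 30 & 30 & 30\\
Virtual pairs \cite{DGNK2} & 2.1 & 44 & 92 & 210 & 430\\
SRF cavities \cite{BerlinHook} & 0.0002 & 0.15 & 1.0 & 9.3 & 71\\
Stored particles & 0.59 & 0.59 & 0.59 & 0.59 & 0.63
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} compares the scenarios. The reference setup improves on the nonresonant reach of \cite{DGNK2} at all masses from $7\times10^{-7}$\,eV to 3\,meV, by a factor of 350 at 1\,meV. It lies fifty times below PVLAS, and below the estimate for the Dark SRF pathfinder run. It passes the SRF projection at $m\simeq0.22$\,meV, and is better by a factor of 16 at 1\,meV and 110 at 3\,meV. At smaller masses the SRF projection remains stronger.

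The result relies on the particles having no other efficient way to lose energy. Suppose they coupled to a massless hidden photon with strength $\alpha_h$. They would then emit hidden synchrotron radiation at a rate of about $1.5\,\alpha_hb^{2/3}E^{-1/3}$ \cite{Ritus}, and the reference storage time would require $\alpha_h\lesssim10^{-14}$. Larger hidden couplings are the domain of the LSW scenario of \cite{Ahlers07}.

\section{Conclusions}\label{sec:concl}

We have shown that real minicharged particles can carry light through a wall without a hidden photon and without recombining. A laser beam crossing a magnetic bottle off axis injects them into orbits that are confined by an exact conservation law. These orbits lie mostly outside the wall, where a dielectric converts the particle energy back into light.

Equation~\eqref{eq:main} bounds the probability of this process from below in the quasiclassical regime. With the hardware assumptions of Sect.~\ref{sec:exp}, it implies a reach of $\epsilon\simeq6\times10^{-10}$ for masses up to 3\,meV. Between about 0.2 and 3\,meV, this is beyond every bound or projection known to us for particles that are both produced and detected in the laboratory. It is a projection, not a limit, and it does not approach the stellar bounds.

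The main open questions are the storage time in a specific magnet and the background of a large cold infrared counter. Both can be measured separately, before a full experiment is built.

\appendix

\section{Minicharged scalars}\label{app:scalar}

Magnetic amplification of the virtual process relies on the fermionic near-zero mode and fails for scalars \cite{DGNK2}. The present process has no such restriction, since the orbits do not depend on spin.

For scalars the laser should be polarized perpendicular to the field. For $m\ll m_*$, the spectrum follows from the massless limit of \Eqref{eq:rate} by replacing $1-u\bar u$ with $\frac32u\bar u$ \cite{Ritus,BKS}. The integral is one quarter of the fermionic rate, in agreement with Eqs.~(18) and (27) of \cite{Ahlers06}.

The Cherenkov matrix element is $\overline{|\mathcal M|^2}=4(\epsilon e)^2p^2\sin^2\theta$, so only the first term of \Eqref{eq:cher} remains. In \Eqref{eq:C}, the coefficient $n^2+1$ of the cubic term becomes $1-n^2$. For helium this gives $C_>=0.0065$, or 0.45 times the fermionic value.

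At $\epsilon_9=0.8$ the window is $0.257\le u\le0.361$, where $\frac32u\bar u/(1-u\bar u)\ge0.35$. The reference setup then yields
\begin{equation}
\dot N_{\rm out}\ge0.35\times0.45\times0.068\,{\rm s}^{-1}>\dot N_{\rm min}\,.
\end{equation}
The reach for light scalars is therefore $8\times10^{-10}$.

\section{Validity of the quasiclassical description}\label{app:valid}

Here we estimate the terms neglected in Sect.~\ref{sec:prob}. All rows of Table~\ref{tab:reach} have $b\rho^2>10^5$ and $\vartheta_0\le0.021$. For $m\le m_*$ one also has $m/E\le\vartheta_0$.

\emph{Production.} Equation~\eqref{eq:rate} requires ultrarelativistic particles in high Landau levels. It does not require $b\ll m^2$ \cite{Ahlers06}. The formation length is of order $\rho\vartheta_0$, which is much smaller than $L$. The transverse size $1/(p\vartheta_0)=\rho\vartheta_0^2$ is of order 0.1\,mm or less, well below a millimeter beam radius. The field changes by 0.5\% along the production segment, which averages over many Landau thresholds.

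\emph{Storage.} The angular momentum quantum number $bK$ exceeds $10^4$. Tunneling out of the region \eqref{eq:allowed} is exponentially small in this number.

\emph{Regeneration.} The mass and the curvature of the orbit affect the Cherenkov spectrum through the ratio $\vartheta_0^2/(n^2-1)<10^{-2}$. A change of a few percent in the rate shifts $\epsilon_{\rm min}$ by less than one percent.

\emph{Other losses.} Synchrotron emission and energy loss in the tube wall occur at rates of at most order $\alpha\epsilon^2E$ per unit length. All rows have $\alpha\epsilon^2ES<10^{-2}$, so these losses do not affect \Eqref{eq:short}. In \Eqref{eq:long} they would add to $C_0$.

\emph{Pauli blocking.} Planar orbits are labeled by the energy, with spacing $1/\rho$, and by the integer-spaced $bK$. The injected particles span $\Delta\rho=0.1\,a$ and $\Delta K\simeq L^2/8$, or about $b^2\rho\,\Delta\rho\,\Delta K$ states. Axial oscillations have wave number near $1/a$ and span about $p\vartheta_0^2a/2$ states. Including spin, the total is of order $2\times10^{-4}(ba^2)^{7/3}$. For the reference magnet this is $2\times10^{12}\,\epsilon_9^{7/3}$ states, which are filled at about $10^4\,\epsilon_9^{10/3}\,{\rm s}^{-1}$. The mean occupation is of order $10^{-4}$ or less in all rows. Pauli blocking and annihilation are then negligible. The saturated form \eqref{eq:long} can be approached at small occupation only for $\epsilon_9\gtrsim1$.

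\section{The fraction of the orbit inside the tube}\label{app:tube}

We set $a=1$ and write $(t_x,t_y)=t_\perp(\cos\chi,\sin\chi)$. Equation~\eqref{eq:eom} gives
\begin{equation}
-\rho\,\frac{\dd\chi}{\dd s}=\beta_z-\frac{t_zt_r}{t_\perp^2}\,\beta_r\,.
\end{equation}
By \Eqref{eq:tphi}, $t_\perp^2\ge0.65$ and $|t_zt_r|\le\frac12(1-t_\varphi^2)\le0.175$. The right side therefore lies between the two values $1+z^2-\frac12r^2\mp0.27\,r|z|$. In $\mathcal D$ this implies
\begin{equation}
0.81\le-\rho\,\frac{\dd\chi}{\dd s}\le1.51\,.
\label{eq:turn}
\end{equation}

Divide the orbit into half turns, on which $\chi$ runs between consecutive multiples of $\pi$. Parametrize one of them by $0\le s\le T$. By \Eqref{eq:turn}, $T\ge\pi\rho/1.51$ and
\begin{equation}
|\sin\chi|\ge\frac2\pi\,\frac{0.81}{\rho}\,\min(s,T-s)\,.
\end{equation}
Since $\dd y/\dd s=t_\perp\sin\chi$, the coordinate $y$ is monotonic on the half turn.

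Let $\ell$ be the length of the part inside the slab $|y-h|\le w$, which contains the tube. Over any subset of $[0,T]$ of measure $\ell$, the integral of $\min(s,T-s)$ is at least $\ell^2/4$. Hence
\begin{equation}
2w\ge\sqrt{0.65}\;\frac2\pi\,\frac{0.81}{\rho}\,\frac{\ell^2}{4}\,,
\end{equation}
so that $\ell\le4.39\sqrt{w\rho}$. With $w/\rho\le0.02$,
\begin{equation}
\frac\ell T\le2.12\sqrt{\frac w\rho}<0.30\,.
\end{equation}
The two incomplete half turns at the ends add at most $0.37\,a$ to the length inside the slab. For $S>12\,a$, less than one third of the path is therefore inside the tube.

\end{document}
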